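# A Harnack inequality for super-Brownian motion, with critical dimension 16

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salisbury and Sezer proved a Harnack inequality with constant $\lambda^n$ for the $n$-th moment density of the super-Brownian exit measure. We show that the constant can be taken independent of $n$ if and only if $d\le15$. For $d\ge16$ it grows polynomially, with exponent between $d/2-6$ and $d/2-2$. For $d\le 15$ we deduce a Harnack inequality for all extended $X$-harmonic functions. This settles the finiteness conjecture of Salisbury and Sezer: it is true for $d\le15$ and false for $d\ge16$.

## 1. Introduction

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain. Let $g$ be the Green function of $\frac12\Delta$ in $D$ and let $k$ be the Poisson kernel. For distinct $z_1,\dots,z_n\in\partial D$ and nonempty $I\subset\{1,\dots,n\}$, define
$$
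\rho_{\{i\}}(x)=k(x,z_i),\qquad 
\rho_I(x)=\sum_{\emptyset\ne J\subsetneq I}\int_D g(x,y)\rho_J(y)\rho_{I\setminus J}(y)\,dy\quad(|I|\ge2).
$$
The function $\rho(x,z_1,\dots,z_n)=\rho_{\{1,\dots,n\}}(x)$ is finite. Up to normalization, it is the $n$-th moment density of the exit measure of super-Brownian motion [D2, SV, SS1]. For compact $K\subset D$, put
$$
\Lambda_n=\sup\Big\{\frac{\rho(x,z_1,\dots,z_n)}{\rho(y,z_1,\dots,z_n)}:\ x,y\in K,\ z_1,\dots,z_n\in\partial D\text{ distinct}\Big\}.
$$

Let $(X_D,P_\mu)$ be the exit measures of super-Brownian motion, normalized as in [SS1] to correspond to $\frac12\Delta V=2V^2$. Write $|\mu|$ for total mass. A $[0,\infty]$-valued measurable function $H$ of finite, compactly supported measures on a domain $D$ is *extended $X$-harmonic* if $H(\mu)=P_\mu H(X_{D'})$ whenever $\operatorname{supp}\mu\subset D'\Subset D$.

**Previous results.** Dynkin [D2] proved that the laws of $X_D$ under different nonzero initial measures, compactly supported in $D$, are mutually absolutely continuous. Salisbury and Sezer [SS1, Theorem 1] proved that $\Lambda_n\le\lambda^n$, which is the best bound I know of. They deduced that almost every one of Dynkin's exit densities is a finite $X$-harmonic function, and Sezer [Se] later studied their extremality. Salisbury and Sezer also conjectured that an extended $X$-harmonic function which is finite at one measure is finite at all of them. That measure must be nonzero, as the example $\infty\cdot 1_{\mu\ne0}$ shows.

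**New results.**

**Theorem 1.** *Let $D$ be a bounded smooth domain and let $K\subset D$ be compact.*

*(a) If $2\le d\le15$, then $\sup_n\Lambda_n<\infty$.*

*(b) If $d\ge16$, then $\Lambda_n\le C(K,D)\,n^{d/2-2}$.*

*(c) If $d\ge16$ and $K$ has at least two points, then*
$$
\limsup_{n\to\infty}\frac{\log\Lambda_n}{\log n}\ \ge\ \beta_d:=\frac{d-10+\sqrt{d^2-20d+68}}4\ \ge\ \frac d2-6 .
$$

**Theorem 2.** *(a) Let $2\le d\le15$, let $D$ be a bounded smooth domain, and let $K\subset D$ be compact. There is $C=C(K,D)$ such that, for all finite measures $\mu,\nu$ on $K$ with $\nu\ne0$,*
$$
P_\mu(X_D\in\cdot)\le\big(1+|\nu|^{-1}\big)e^{C(|\mu|+|\nu|)}\,P_\nu(X_D\in\cdot).\tag{1}
$$

*(b) Let $2\le d\le15$, let $D$ be any domain, and let $K\subset D$ be compact. There is $C=C(K,D)$ such that, for all $\mu,\nu$ as above, every extended $X$-harmonic function $H$ in $D$ satisfies*
$$H(\mu)\le\big(1+|\nu|^{-1}\big)e^{C(|\mu|+|\nu|)}H(\nu).$$
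*In particular, if $H$ is finite at one nonzero measure, then it is finite everywhere.*

*(c) Let $d\ge16$, let $D$ be any domain, and let $x_0\in D$. Then*
$$H(\mu)=\exp\Big(\frac{d-4}2\int|x-x_0|^{-2}\mu(dx)\Big)$$
*is extended $X$-harmonic in $D$. It is infinite at $\delta_{x_0}$ and finite at every other $\delta_x$.*

By the Markov property, (1) holds with the same constant for the exit measure from every larger domain. So for $d\le15$ Dynkin's exit densities, at a fixed initial measure, are uniformly essentially bounded along an exhaustion. Their uniform integrability is raised as a problem in [SS1, Section 2].

The constant in Theorem 1(a) comes from a compactness argument and is not explicit. The exact exponent for $d\ge16$ is not determined here.

**Method.** We assemble the $\rho_I$ into a solution of $-\Delta u=u^2$ with values in a partially ordered nilpotent algebra. Squares need not be nonnegative in this algebra, so the usual energy estimates are unavailable. Instead, an exchangeability argument turns a failure of the required estimate into a real-valued *stable* solution of the same equation that is too large. Such solutions obey a universal interior bound precisely when the exponent $2$ is below the Joseph–Lundgren exponent [JL], that is, when $d\le15$.

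Several ingredients have known sources.

- The exchangeability argument follows the de Finetti approach to mean-field limits [DF, MS].
- The bound for real stable solutions (Lemma 5) is known [CR, F, DDF]. We include a proof.
- Lemma 9 adapts the gradient estimate of Cheng and Yau [CY].
- The use of the singular solution in Section 6 follows [JL, BV].
- The moment recursion with killing and the Poisson sampling in Section 7 appear in [SV, SS2].

## 2. Systems

Let $\mathcal A=\mathbb R[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$. Its elements are $p=\sum_Ip_It^I$, where $t^I=\prod_{i\in I}t_i$. **Inequalities, absolute values and integrals in $\mathcal A$ are taken coefficientwise.** An inequality may be multiplied by a nonnegative element, and $|pp'|\le|p||p'|$.

The linear map $Nt^I=|I|t^I$ is a derivation of $\mathcal A$. If $p$ and $p'$ have no constant term, then
$$p\le p'\iff Np\le Np'.\tag{2}$$

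Let $q\ge0$ be a continuous real function on an open set. A *system with potential $q$* is a smooth $\mathcal A$-valued function $u\ge0$ on that set, for any $n$, such that $u_\emptyset=0$ and
$$-\Delta u+qu=u^2 .$$
The function $\phi=Nu\ge0$ then satisfies
$$-\Delta\phi+q\phi=2u\phi.$$
The rescaling $r^2u(x+r\,\cdot)$ is a system with potential $r^2q(x+r\,\cdot)$.

By induction and elliptic regularity, the $\rho_I$ are smooth and satisfy $-\frac12\Delta\rho_I=\sum_J\rho_J\rho_{I\setminus J}$. Hence
$$u=2\sum_{I\ne\emptyset}\rho_It^I\tag{3}$$
is a system with $q=0$. Nonzero potentials are needed only for Theorem 2.

Write $B_r=B(0,r)$. A system is *normalized* if it is defined on $B_{25}$ and $q\le1$ there. For such a system put
$$a=\int_{B_4}u,\qquad \dot a=Na=\int_{B_4}\phi .$$
Unless stated otherwise, constants depend only on $d$. They never depend on $n$.

**Averaging operators.** Fix a smooth, radial, radially nonincreasing probability density $\eta$ that is positive on $B_1$ and zero outside. Put $\tilde\eta(y)=\int_{|y|}^\infty s\,\eta(s)\,ds$. Then $0\le\tilde\eta\le\eta/2$ and $\nabla\tilde\eta=-y\eta$. With $\eta_r=r^{-d}\eta(\cdot/r)$, and likewise for $\tilde\eta_r$, define
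$$S_rf=\eta_r*f,\qquad T_rf=\int_0^rs\,\tilde\eta_s*f\,ds .$$
The kernel of $T_r$ is nonnegative, even, supported in $\bar B_r$, and increasing in $r$. Integration by parts gives
$$\partial_rS_rf=r\,\tilde\eta_r*\Delta f,\qquad f-S_rf=T_r(-\Delta f).\tag{4}$$

Suppose $f\ge0$ and $\Delta f\le\kappa f$, where $0\le\kappa\le1$. Then $\partial_rS_rf\le\frac12\kappa rS_rf$. Therefore
$$S_rf\le e^{\kappa r^2/4}f;\qquad\text{for }r\le1,\quad S_rf\le2f\ \text{ and }\ T_rf\le\tfrac12r^2f.\tag{5}$$
This applies to $u$ and to $\phi$ whenever $q\le\kappa$.

## 3. Estimates valid in every dimension

**Lemma 3.** *Every normalized system satisfies the following.*

*(i) $\int_{B_6}u\le Cu(x)$ for $x\in B_4$. In particular $a\le Cu(x)$ on $B_4$, and $\int_{B_6}u\le Ca$.*

*(ii) $\int_{B_5}u^2\le Ca$ and $a^2\le Ca$.*

*(iii) $\int_{B_4}u^3\le Ca^2$.*

*(iv) $\int_{B_3}u^2\le Ca^2$.*

*(v) $\int_{B_3}|u^2-(S_\delta u)^2|\le C\delta^2a$ for $0<\delta<1$.*

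*Proof.* (i) Since $B_6\subset B(x,10)$, (5) gives $\int_{B_6}u\le CS_{20}u(x)\le Cu(x)$.

(ii) Take $0\le\psi\in C_c^\infty(B_6)$ equal to $1$ on $B_5$. Then $\int\psi u^2=\int u(q\psi-\Delta\psi)\le Ca$. By (i), $a^2\le Cu(x)^2$ on $B_4$. Integrating this over $B_4$ gives the second bound.

(iii) By (4) and (5), on $B_5$ we have
$$2T_1(u\phi)=\phi-S_1\phi+T_1(q\phi)\le\tfrac32\phi.\tag{6}$$
Choose $c\in(0,\frac15]$ with $(1-c)^d\ge\frac45$. Put $\chi(x)=(5-|x|)_+^d$ and $r(x)=c(5-|x|)$. If $x\in B_5$ and $|y-x|\le r(x)$, then $\chi(x)\le\frac54\chi(y)$. Since $-\Delta u\le u^2$, (4) gives, for $x\in B_5$,
$$
\chi(x)u(x)\le\chi(x)S_{r(x)}u(x)+\chi(x)T_{r(x)}(u^2)(x)\le Ca+\tfrac54T_1(\chi u^2)(x).
$$
Multiply by $u\phi$ and integrate over $B_5$. Applying $N$ to (ii) gives $\int_{B_5}u\phi\le C\dot a$. The symmetry of $T_1$ and (6) now yield
$$
\int\chi u^2\phi\le Ca\dot a+\tfrac54\int\chi u^2\,T_1(u\phi)\le Ca\dot a+\tfrac{15}{16}\int\chi u^2\phi .
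$$
Thus $\int\chi u^2\phi\le Ca\dot a$, which says that $N\int\chi u^3\le CN(a^2)$. Apply (2), and note that $\chi\ge1$ on $B_4$.

(iv) On $B_3$ we have $u\le S_1u+T_1(u^2)\le Ca+T_1(u^2)$. Hence, by (5) and (iii),
$$\int_{B_3}u^2\le Ca^2+\int_{B_4}u^2\,T_1u\le Ca^2.$$

(v) By (4) and (5), $|u-S_\delta u|\le T_\delta(u^2+u)$ and $u+S_\delta u\le3u$. So the integral is at most
$$3\int_{B_4}(u^2+u)\,T_\delta u\le\tfrac32\delta^2\int_{B_4}(u^3+u^2)\le C\delta^2a.\qquad\square$$

For a normalized system write $m(r)=S_ru(0)$.

**Lemma 4.** *There is $c_1=c_1(d)$ such that, for $0<r\le1$,*
$$-m'(r)\le2c_1r\,m(r)^2\qquad\text{and}\qquad u(0)\le\sum_{j\ge0}(c_1r^2)^j\,m(r)^{j+1}.$$

*Proof.* Lemma 3(iv) and (i) give $S_1(u^2)(0)\le Ca^2\le Cm(1)^2$. Applied to the normalized system $r^2u(r\,\cdot)$, this reads $S_r(u^2)(0)\le Cm(r)^2$. By (4), $-m'(r)\le rS_r(u^2)(0)$. This proves the first inequality.

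Let $F(r)$ be the sum in the statement. It has finitely many nonzero terms, because $m(r)$ is nilpotent. Differentiating,
$$F'=\sum_{j\ge0}(j+1)(c_1r^2m)^j\,(m'+2c_1rm^2)\ge0 .$$
Hence $u(0)=F(0+)\le F(r)$. $\square$

To get a bound independent of $n$, it therefore suffices to control the powers of $m(\theta)$ at one small scale $\theta$.

## 4. Dimensions $d\le15$

Throughout this section, $2\le d\le15$.

### 4.1 Real-valued stable solutions

**Lemma 5.** *Let $0\le v\in L^3(B_3)$ be real-valued. Suppose that $-\Delta v=v^2$ in distributions and that*
$$2\int v\zeta^2\le\int|\nabla\zeta|^2\qquad\text{for all }\zeta\in C_c^\infty(B_3).\tag{7}$$
*Then $v\le C_*$ a.e. in $B_1$, where $C_*$ depends only on $d$.*

*Proof.* For $\zeta\in C_c^\infty(B_3)$ and small $\delta$,
$$\int\zeta^2|\nabla S_\delta v|^2=\int\zeta^2(S_\delta v)\,S_\delta(v^2)+\tfrac12\int(S_\delta v)^2\Delta(\zeta^2).$$
The right side stays bounded as $\delta\to0$, so $v\in H^1_{\rm loc}$. By mollification, compactly supported functions in $H^1\cap L^3$ are admissible test functions in the equation and in (7).

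Let $\alpha=10/3$, so that $(2\alpha-1)/\alpha^2=51/100$. For $M>0$ put
$$f=v\,(v\wedge M)^{\alpha-1},\qquad h=v\,(v\wedge M)^{2\alpha-2}.$$
Both are Lipschitz functions of $v$. Checking on $\{v<M\}$ and on $\{v\ge M\}$ shows that
$$vh=f^2,\qquad\nabla v\cdot\nabla h\ge\tfrac{51}{100}|\nabla f|^2,\qquad h|\nabla v|\le f|\nabla f|.$$
Test the equation with $h\zeta^2$, and (7) with $f\zeta$. This gives
$$
\tfrac{51}{100}\int\zeta^2|\nabla f|^2-2\int|\zeta|f|\nabla f||\nabla\zeta|\le\int vf^2\zeta^2\le\tfrac12\int|\nabla(f\zeta)|^2 .
$$
Since $\frac{51}{100}>\frac12$, Young's inequality gives $\int\zeta^2|\nabla f|^2\le C\int f^2|\nabla\zeta|^2$. Consequently $\int vf^2\zeta^2\le C\int f^2|\nabla\zeta|^2$.

Take $\zeta=\psi^8$, where $\psi\in C_c^\infty(B_3)$, $0\le\psi\le1$, and $\psi=1$ on $B_2$. Then
$$\int vf^2\psi^{16}\le C_2\int f^2\psi^{14}.$$
The part of the right side over $\{v\psi^2\ge2C_2\}$ is at most half of the left side, which is finite. Off this set, $f^2\psi^{14}\le(v\psi^2)^{20/3}\le C$. Letting $M\to\infty$ gives
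$$\int_{B_2}v^{23/3}\le C.$$

Now use the De Giorgi–Moser estimate [HL, Theorem 4.1]: if $v\in H^1(B_2)$ solves $-\Delta v=cv$, with $c\in L^p(B_2)$ and $p>d/2$, then
$$\|v\|_{L^\infty(B_1)}\le C(d,p,\|c\|_{L^p})\,\|v\|_{L^2(B_2)}.$$
It applies with $c=v$, because $23/3>15/2\ge d/2$. $\square$

The last line is the only place where $d\le15$ is used.

### 4.2 Transfer to systems

Put $L=C_*+1$.

**Proposition 6.** *For every $\theta\in(0,1)$ there is an integer $k\ge1$ such that every normalized system with $q\le1/k$ satisfies*
$$\dot a\,(1+a)^{k-1}m(\theta)\le L\,\dot a\,(1+a)^{k-1}.$$

*Proof.* Suppose not. Then for each $k$ there are a normalized system with $q\le1/k$ and a coefficient functional $\ell_k(p)=p_{I_k}$ such that
$$\ell_k\big(\dot a\,(1+a)^{k-1}(m(\theta)-L)\big)>0.\tag{8}$$
We suppress the dependence of $n,u,\phi,a$ on $k$. Since $m(\theta)\le C\theta^{-d}a$, (8) implies that $Z_k:=\ell_k(\dot a(1+a)^k)>0$.

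*Step 1: exchangeable points.* Let $\Omega=\bar B_4\sqcup\{*\}$, where $*$ is an isolated point. Let $\Sigma=u(y)\,dy+\delta_*$. This is a nonnegative $\mathcal A$-valued measure on $\Omega$, of total mass $1+a$. Therefore
$$Z_k^{-1}\,\ell_k\big(\phi(x)\,dx\ \Sigma(dy_1)\cdots\Sigma(dy_k)\big)$$
is an ordinary probability measure on $\bar B_4\times\Omega^k$, symmetric in $y_1,\dots,y_k$. Denote its expectation by $E_k$ and its coordinates by $(\xi,Y_1,\dots,Y_k)$.

Let $V_k=\frac1k\sum_i\delta_{Y_i}$. The space $\mathcal P(\Omega)$ of probability measures on $\Omega$ is compact. So along a subsequence, $(\xi,V_k)$ converges in law to a pair $(\xi,V)$. Let $\omega$ be the conditional law of $\xi$ given $V$.

*Step 2: polynomial inequalities pass to the limit.* Consider an expression
$$
R(\phi,u)=\sum_{j=0}^l\int_{\bar B_4^{\,j+1}}F_j(x,y_1,\dots,y_j)\,\phi(x)u(y_1)\cdots u(y_j)\,dx\,dy_1\cdots dy_j ,
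$$
where the $F_j$ are continuous real kernels that do not depend on $k$. The expression also makes sense when $\phi$ and $u$ are replaced by finite real measures.

Define $F\in C(\bar B_4\times\Omega^l)$ to equal $F_j$ on $\bar B_4\times\bar B_4^{\,j}\times\{*\}^{l-j}$ for each $j$, and $0$ elsewhere. Then $R(\phi,u)=\int F\,\phi\,dx\,d\Sigma^{\otimes l}$. We claim that
$$R(\phi,u)\ge0\text{ for all large }k\quad\Longrightarrow\quad\int F\,d\omega\,dV^{\otimes l}\ge0\ \text{ a.s.}\tag{9}$$

Let $\Phi\ge0$ be continuous on $\mathcal P(\Omega)$. For large $k$,
$$E_k\Big[F(\xi,Y_1,\dots,Y_l)\,\Phi\Big(\frac1{k-l}\sum_{i>l}\delta_{Y_i}\Big)\Big]\ge0 .$$
Indeed, this is $Z_k^{-1}\ell_k$ applied to the product of $R(\phi,u)$ and a nonnegative element of $\mathcal A$.

By uniform continuity, replacing the argument of $\Phi$ by $V_k$ changes the expectation by $o(1)$. By symmetry, we may then replace $F(\xi,Y_1,\dots,Y_l)$ by its average over all $l$-tuples of distinct indices. That average differs from $\int F(\xi,\cdot)\,dV_k^{\otimes l}$ by $O(1/k)$. Passing to the limit and conditioning on $V$ gives
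$$E\Big[\Phi(V)\int F\,d\omega\,dV^{\otimes l}\Big]\ge0 .$$
The inner integral is a bounded measurable function of $V$, and $\Phi\ge0$ is arbitrary. This proves (9).

Apply (9) to the inequality $\dot a(Ca-a^2)\ge0$ from Lemma 3(ii). We get $V(\bar B_4)^2\le CV(\bar B_4)V(\{*\})$, so $V(\{*\})>0$ a.s. Define the random finite measure
$$v=V|_{\bar B_4}\big/V(\{*\}).$$
Since $\int F\,d\omega\,dV^{\otimes l}=V(\{*\})^lR(\omega,v)$, the conclusion of (9) becomes $R(\omega,v)\ge0$ a.s. Inequalities involving only $u$ also pass to $v$: multiply them by $\dot a$ and use $\omega(\bar B_4)=1$.

*Step 3: $v$ is a stable solution.* Fix $\delta,\kappa\in(0,1)$ and $0\le\psi\in C_c^\infty(B_3)$. For large $k$ we have $q\le\min(\delta^2,\kappa)$, and then
$$
\begin{aligned}
&\int_{B_3}(S_\delta u)^3\le Ca,\\
&\Big|\int\big(u\Delta\psi+\psi\,(S_\delta u)^2\big)\Big|\le C\|\psi\|_\infty\delta^2a,\\
&\int\phi\,(\kappa\psi-\Delta\psi)\ge2e^{-\kappa}\int\psi\,\phi\,S_\delta u,\\
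&\dot a\le C\int\eta\phi .
\end{aligned}
$$
The first inequality follows from (5) and Lemma 3(ii),(iii). The second follows from the equation for $u$ and Lemma 3(v). The third follows from the equation for $\phi$ and (5). The fourth follows by applying $N$ to Lemma 3(i).

By Step 2, all four hold a.s. with $(\omega,v)$ in place of $(\phi,u)$. Using a countable $C^2$-dense family of functions $\psi$, they hold simultaneously for all $\psi$ and all rational $\delta,\kappa$. Fix such a realization.

Let $\delta\to0$. The first inequality shows that $v|_{B_3}$ has a density in $L^3(B_3)$. The second then shows that $-\Delta v=v^2$ in $B_3$.

Letting $\kappa\to0$ in the third inequality gives
$$-\Delta\omega\ge2(S_\delta v)\,\omega\ge0\qquad\text{in }B_3.$$
By the fourth, $\omega|_{B_3}\ne0$. So $\omega|_{B_3}$ has a strictly positive superharmonic density.

Let $\zeta\in C_c^\infty(B_3)$, and put $h=S_\varepsilon\omega$, which is smooth and positive near $\operatorname{supp}\zeta$. Because $S_\delta v$ is continuous, $-\Delta h\ge2(S_\delta v-o(1))h$ uniformly on $\operatorname{supp}\zeta$ as $\varepsilon\to0$. Moreover,
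$$\int\zeta^2\,\frac{-\Delta h}h=\int\big(2\zeta\nabla\zeta\cdot\nabla\log h-\zeta^2|\nabla\log h|^2\big)\le\int|\nabla\zeta|^2 .$$
Letting $\varepsilon\to0$ and then $\delta\to0$ proves (7). By Lemma 5, $v\le C_*$ a.e. in $B_1$.

*Step 4: contradiction.* Define $f\in C(\Omega)$ by $f=\eta_\theta$ on $\bar B_4$ and $f(*)=-L$. By (8), $E_k\int f\,dV_k=E_kf(Y_1)>0$. Hence $E\int f\,dV\ge0$. But almost surely
$$\int f\,dV=V(\{*\})\Big(\int\eta_\theta v-L\Big)\le-V(\{*\})<0.\qquad\square$$

### 4.3 The uniform Harnack inequality

**Proposition 7.** *There is $\kappa_0=\kappa_0(d)>0$ such that every normalized system with $q\le\kappa_0$ satisfies $u(0)\le Ca$.*

*Proof.* Choose $\theta\in(0,1)$ with $c_1L\theta^2\le\frac12$. Take $k$ from Proposition 6 and put $\kappa_0=1/k$. Both $\theta$ and $k$ depend only on $d$.

Write $b=m(\theta)$ and $p=\dot a(1+a)^{k-1}$. Then $pb\le Lp$, and so $pb^j\le L^jp$ for all $j\ge0$. Applying $N$ to $a^2\le Ca$ gives $a\dot a\le C\dot a$. Thus $\dot a\le p\le C\dot a$. Also $Nb=\int\eta_\theta\phi\le C\dot a$. It follows that
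$$N(b^{j+1})=(j+1)b^jNb\le C(j+1)L^j\,Na,$$
with $C$ independent of $j$. By (2), $b^{j+1}\le C(j+1)L^ja$. Lemma 4 now gives
$$u(0)\le C\sum_{j\ge0}(j+1)2^{-j}\,a\le Ca.\qquad\square$$

**Theorem 8.** *Let $2\le d\le15$. Let $D$ be a domain, let $K\subset D$ be compact, and let $\bar q$ be a locally bounded function on $D$. There is $C=C(K,D,\bar q)$ such that every system on $D$ with $q\le\bar q$ satisfies*
$$u(x)\le Cu(y)\quad\text{and}\quad u(x)^2\le Cu(x)\qquad\text{for all }x,y\in K.$$

*Proof.* Constants in this proof may depend on $K,D,\bar q$. Enlarge $K$ so that it is connected. Choose $r$ so small that, for each $x\in K$, the system $r^2u(x+r\,\cdot)$ is normalized and has potential at most $\kappa_0$. Let $a(x)$ be its integral over $B_4$.

By Lemma 3(i), $a(x')\le Ca(x)$ when $x,x'\in K$ and $|x-x'|\le2r$. The same lemma gives $a(y)\le Cu(y)$. Any two points of $K$ are joined by a chain in $K$ with a bounded number of steps of length at most $2r$. Hence
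$$a(x)\le Cu(y)\qquad(x,y\in K).\tag{10}$$
Proposition 7 gives $u(x)\le Ca(x)$, and Lemma 3(ii) gives $a(x)^2\le Ca(x)$. Together with (10), these prove both claims. $\square$

Applying Theorem 8 to the system (3) proves **Theorem 1(a)**.

## 5. The polynomial upper bound

Let $d\ge16$. The proof of (10) used only Lemma 3(i), so (10) holds in every dimension. For Theorem 1(b) it therefore suffices to prove
$$u(0)\le Cn^{(d-4)/2}a\tag{11}$$
for normalized systems with $q=0$ and $u_I>0$ for all $I\ne\emptyset$.

**Lemma 9.** *For such a system, $|\nabla\log u_I|^2\le C|I|$ on $B_{1/2}$.*

*Proof.* Put $f_I=\log u_I$. For $\emptyset\ne J\subsetneq I$ put $e_{I,J}=\exp(f_J+f_{I\setminus J}-f_I)$. The equation for $u_I$ reads
$$Q_I:=-\Delta f_I=|\nabla f_I|^2+\sum_Je_{I,J}.$$
Bochner's identity and the inequality $\Delta e^f\ge e^f\Delta f$ give
$$\Delta Q_I\ge\frac2dQ_I^2-2\nabla f_I\cdot\nabla Q_I+\sum_Je_{I,J}\,(Q_I-Q_J-Q_{I\setminus J}).$$

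Let $\zeta=(1-|x|^2)^2$. Maximize $\zeta Q_I/|I|$ jointly over $x\in\bar B_1$ and nonempty $I$. We may assume that the maximum is positive. At the maximizer, $Q_J\le\frac{|J|}{|I|}Q_I$ for all $J$, so the last sum is nonnegative. At that point we also have $\zeta\nabla Q_I=-Q_I\nabla\zeta$. Using $|\nabla\zeta|\le4\sqrt\zeta$ and $|\nabla f_I|\le\sqrt{Q_I}$, we get
$$0\ge\Delta(\zeta Q_I)\ge Q_I\Big(\frac2d\zeta Q_I-8\sqrt{\zeta Q_I}-C\Big).$$
So $\zeta Q_I\le C$ at the maximizer, and the maximum is at most $C$. $\square$

Lemma 3(i), rescaled, gives $m(r)\le Cu(x)$ for $x\in B_r$ and $r\le1$. With Lemma 3(ii),(iii), this yields
$$m(r)^3\le Cr^{-d}\int_{B_4}u^3\le Cr^{-d}a.$$
By Lemma 4, $-(m^2)'\le Crm^3\le Cr^{1-d}a$. Since $m(1)^2\le Ca$, integration gives $m(r)^2\le Cr^{2-d}a$.

Using Lemma 4 again, $-m'\le Cr^{3-d}a$. Since $m(1)\le Ca$, we get $m(r)\le Cr^{4-d}a$.

Finally, Lemma 9 gives $u(0)\le Cm(r)$ for $r=1/(2\sqrt n)$. This proves (11) and **Theorem 1(b)**.

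## 6. The lower bound

Let $d\ge16$. All functions in this section are real-valued, and constants may depend on $D$, $K$ and the exponents involved. After a translation, $K$ contains $0$ and a point $y_0\ne0$.

Let $G$ be the Green operator of $-\Delta$ in $D$; its kernel is $g/2$. Let $\Pi$ denote harmonic extension from $\partial D$. For $0<s<d-2$, the function $h_s(x)=|x|^{-s}$ satisfies
$$h_s=\Pi h_s+s(d-2-s)\,Gh_{s+2}.\tag{12}$$
In particular, $u_*=2(d-4)h_2$ satisfies $u_*=\Pi u_*+G(u_*^2)$.

Since $d\ge16$, the equation $s(d-2-s)=4(d-4)$ has two distinct real roots
$$\gamma_\pm=\tfrac12\big(d-2\pm\sqrt{d^2-20d+68}\big).$$
They satisfy $(\gamma_+-4)(\gamma_--4)=8$, so both exceed $4$. Put $\tau=\gamma_--2$. Then $(\gamma_+-4)\tau=2\gamma_+$, and therefore
$$\gamma_+/\tau=(\gamma_+-4)/2=\beta_d.$$
Also $\beta_d\ge d/2-6$, because $d^2-20d+68\ge(d-14)^2$ for $d\ge16$.

Define
$$U_n(x)=\frac{2^{1-n}}{n!}\int_{(\partial D)^n}\rho(x,z_1,\dots,z_n)\prod_{i=1}^nu_*(z_i)\,dz_i ,$$
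where $dz_i$ is surface measure. Then $U_n(0)\le\Lambda_nU_n(y_0)$. The recursion for $\rho$ gives
$$U_1=\Pi u_*,\qquad U_n=G\sum_{i+j=n}U_iU_j\quad(n\ge2).\tag{13}$$
Each $U_n$ is bounded, continuous and superharmonic.

*Step 1: $\sum_nU_n=u_*$.* Induction on partial sums in (13) shows that $W:=\sum_nU_n\le u_*$. Summing (13) gives $W=\Pi u_*+G(W^2)$. So on $D\setminus\{0\}$ the difference $e=u_*-W$ satisfies $0\le e\le G(2u_*e)$.

Take $s=(d-2)/2$. Then $e\le u_*\le Ch_s$. By (12), $G(2u_*h_s)\le\vartheta h_s$, where $\vartheta=4(d-4)/s^2<1$. Iterating gives $e\le C\vartheta^jh_s$ for every $j$, so $e=0$. By superharmonicity, also $W(0)=\infty=u_*(0)$.

*Step 2: moments.* Put $M_p=\sum_nn^pU_n$ and $p_*=(\gamma_+-2)/\tau>1$. We claim that
$$M_p\le C_p\,h_{2+p\tau}\qquad(0\le p<p_*).\tag{14}$$
Step 1 gives the case $p=0$. For $p\ge1$ we have
$$(i+j)^p\le i^p+j^p+A_p\,(i^{p-1}j+ij^{p-1}),$$
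where $A_p$ is a constant and $A_1=0$. By (13), the partial sums $M_p^{(l)}=\sum_{n\le l}n^pU_n$ satisfy
$$M_p^{(l)}\le\Pi u_*+G\big(2u_*M_p^{(l-1)}+2A_pM_{p-1}M_1\big),\tag{15}$$
the last term being absent when $p=1$.

For $p=1$, use (12) with $s=\gamma_-$. Induction on $l$ gives $M_1^{(l)}\le Ch_{\gamma_-}$, which is (14). Hölder's inequality then gives (14) for $0<p<1$.

For $1<p<p_*$, induct on $\lceil p\rceil$. Put $s=2+p\tau\in(\gamma_-,\gamma_+)$. The induction hypothesis gives $M_{p-1}M_1\le Ch_{s+2}$, and we have $s(d-2-s)>4(d-4)$. So if $C_p$ is large enough, (12) and (15) show that $M_p^{(l-1)}\le C_ph_s$ implies $M_p^{(l)}\le C_ph_s$. This proves (14).

*Step 3: conclusion.* Let $l$ be large and let $r=C'l^{-1/\tau}$, with $C'$ a large constant. On the sphere $|x|=r$,
$$\sum_{n>l}U_n\le M_1/l\le Cr^{-2-\tau}/l\le u_*/2 .$$
Hence $\sum_{n\le l}U_n\ge(d-4)r^{-2}$ on this sphere. By superharmonicity,
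$$\sum_{n\le l}U_n(0)\ge c\,l^{2/\tau}\qquad\text{for some }c>0.$$

Suppose that $\Lambda_n\le Cn^b$ for all $n$. Then for every $0\le p<p_*$ and all large $l$,
$$c\,l^{2/\tau}\le C\sum_{n\le l}n^bU_n(y_0)\le C\,l^{(b-p)_+}M_p(y_0).$$
By (14), $M_p(y_0)<\infty$, so $b\ge p+2/\tau$. Letting $p\uparrow p_*$ gives $b\ge\gamma_+/\tau=\beta_d$. This proves **Theorem 1(c)**.

## 7. Proof of Theorem 2

Let $D$ be bounded and smooth, and write $X=X_D$. Let $G$ and $\Pi$ be as in Section 6, now in any dimension. Besides the Markov property, we use the following standard facts about the excursion measures $\mathbb N_x$ [D1, D2, LG].

- Under $P_\mu$, $X$ is distributed as the sum of the atoms of a Poisson process with intensity $\int\mu(dx)\,\mathbb N_x(X\in\cdot\,,X\ne0)$.
- For bounded $f\ge0$, the function $V_f(x)=\mathbb N_x(1-e^{-\langle X,f\rangle})$ satisfies $V_f+4G(V_f^2)=\Pi f$. Also $\mathbb N_x|X|=1$.
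- (Keller–Osserman bound.) For all such $f$, $V_f(x)\le C(d)\operatorname{dist}(x,\partial D)^{-2}$.

Fix a constant $\lambda>0$ and continuous functions $f_1,\dots,f_n\ge0$ on $\partial D$. Define
$$w_I(x)=\mathbb N_x\Big(e^{-\lambda|X|}\prod_{i\in I}\langle X,f_i\rangle\Big),\qquad w=\sum_{I\ne\emptyset}w_It^I .$$
Take $f=\lambda-\sum_is_if_i$ in the equation for $V_f$, and differentiate at $s=0$ once in each $s_i$ with $i\in I$. Differentiation under the integrals is justified by $\mathbb N_x|X|=1$ and the bound $y^je^{-\lambda y/2}\le C_{j,\lambda}\,y$ for $j\ge1$. We obtain
$$w+8G(V_\lambda w)=\sum_it_i\,\Pi f_i+4G(w^2).\tag{16}$$
By elliptic regularity, $4w$ is a system with potential $8V_\lambda$.

Differentiating $P_\mu e^{-\langle X,f\rangle}=e^{-\langle\mu,V_f\rangle}$ in the same way gives
$$P_\mu\Big(e^{-\lambda|X|}\prod_{i=1}^n\langle X,f_i\rangle\Big)=e^{-\langle\mu,V_\lambda\rangle}\,\big(e^{\langle\mu,w\rangle}\big)_{\{1,\dots,n\}}.\tag{17}$$

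**(a)** By the Keller–Osserman bound, Theorem 8 applies to $4w$ with $\bar q$ independent of $\lambda$. So there is $C=C(K,D)\ge1$, independent of $n$, $\lambda$ and the $f_i$, such that
$$w(x)\le Cw(y),\qquad w(y)^2\le Cw(y),\qquad V_\lambda(y)\le C\qquad(x,y\in K).$$
Hence $\langle\mu,w\rangle^j\le(C^2|\mu|)^jw(y)$ for all $j\ge1$ and $y\in K$. Sum the exponential series, and average over $y$ with respect to $\nu/|\nu|$. This gives
$$e^{\langle\mu,w\rangle}\le1+e^{C^2|\mu|}\frac{\langle\nu,w\rangle}{|\nu|}\le e^{C^2|\mu|}\big(1+|\nu|^{-1}\big)e^{\langle\nu,w\rangle}.$$

Put $\Gamma=(1+|\nu|^{-1})e^{C^2|\mu|+C|\nu|}$. It follows that the quantity in (17) is at most $\Gamma$ times the same quantity for $\nu$. Every nonnegative continuous function on $(\partial D)^n$ is a uniform limit of sums of products $f_1\otimes\dots\otimes f_n$ with $f_i\ge0$. Therefore, as measures on $(\partial D)^n$,
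$$P_\mu\big(e^{-\lambda|X|}X^{\otimes n}\big)\le\Gamma\,P_\nu\big(e^{-\lambda|X|}X^{\otimes n}\big)\qquad(n\ge0,\ \lambda>0).$$

Given $X$, let $Y_\lambda$ be a Poisson random measure with intensity $\lambda X$. Let $F\ge0$ be a bounded, weakly continuous function of finite measures. Then
$$P_\mu F(Y_\lambda/\lambda)=\sum_{n\ge0}\frac{\lambda^n}{n!}\,P_\mu\Big(e^{-\lambda|X|}\int F\Big(\lambda^{-1}\sum_{i=1}^n\delta_{z_i}\Big)X^{\otimes n}(dz)\Big)\le\Gamma\,P_\nu F(Y_\lambda/\lambda).$$
As $\lambda\to\infty$, $Y_\lambda/\lambda\to X$ weakly in probability. Thus $P_\mu F(X)\le\Gamma P_\nu F(X)$ for all such $F$, which proves (1).

**(b)** Choose a bounded smooth domain $D'$ with $K\subset D'\Subset D$. Integrate $H$ against inequality (1) for $D'$.

**(c)** We may assume $x_0=0$. Given $D'\Subset D$, choose a ball $B$ centered at $0$ that contains $\overline{D'}$. Use (13) and (16) in the domain $B$, with every $f_i$ equal to $u_*/4$.

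Let $\lambda\downarrow0$ in (16). We have $V_\lambda\le\lambda$, and by induction on $|I|$ each $w_I$ stays bounded. So the term $G(V_\lambda w)$ disappears in the limit. Comparing the resulting recursion with (13) gives
$$4\,\mathbb N_x\big(\langle X_B,u_*/4\rangle^n\big)=n!\,U_n(x)\qquad(n\ge1).$$
By Step 1 of Section 6,
$$\mathbb N_x\big(e^{\langle X_B,u_*/4\rangle}-1\big)=u_*(x)/4$$
for all $x\in B$, including $x=0$. The exponential formula for Poisson processes, which is valid in $[0,\infty]$, now gives
$$P_\mu e^{\langle X_B,u_*/4\rangle}=e^{\langle\mu,u_*/4\rangle}=H(\mu)$$
for every finite $\mu$ compactly supported in $B$. By the Markov property, $P_\mu H(X_{D'})=H(\mu)$ whenever $\operatorname{supp}\mu\subset D'$. $\square$
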